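# Flat quantum membranes of ultracold polar molecules in a synthetic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar exchange has been predicted to collapse a planar array of molecules into a thin membrane in the synthetic dimension formed by their rotational states. The evidence so far comes from mean-field theory and finite-size numerics. We prove that this phase exists. For a square lattice with the full attractive $1/r^3$ exchange and weak but nonzero synthetic tunneling, all but a small fraction of the molecules occupy three consecutive, spontaneously chosen synthetic sites. The membrane is flat across the whole sample and has off-diagonal long-range order. It is three sites wide, rather than the two originally predicted for strong interactions. The result holds for ground states, uniformly in the size of the synthetic dimension, and for thermal states at low temperature. The proof locates domain walls by adaptive measurements and then removes them.

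## Introduction

Microwaves can couple the rotational states of a polar molecule into a synthetic lattice. Sundar, Gadway and Hazzard [1] proposed this platform. Using mean-field theory, they predicted that dipolar exchange binds an array of pinned molecules into a string or membrane that is narrow in the synthetic direction.

In this article, we prove that the membrane is a genuine phase of their Hamiltonian. We treat attractive exchange in two real dimensions, keep the dipolar tail, and work at nonzero tunneling in the limit of large arrays.

Later work has supported the prediction in several ways. Sundar *et al.* [2] simulated short chains and solved the nearest-neighbor chain at zero tunneling, where strings of width two and three are degenerate. Feng *et al.* [3] found membranes about three sites wide in quantum Monte Carlo simulations with nearest-neighbor exchange. Dasgupta *et al.* [4] extended the mean-field phase diagram to finite temperature, and Krebs *et al.* [5] observed membrane dynamics in Rydberg arrays. To our knowledge, long-range order had not been proved at any nonzero tunneling.

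The difficulty is that the strong-interaction limit is neither classical nor gapped. Its ground states are condensates, and they can be deformed continuously from one synthetic position to the next. Quantum Peierls arguments that perturb a commuting Hamiltonian, such as that of Yin and Lucas [6], therefore do not apply. The exchange also lacks the standard reflection-positive form.

We instead use the logarithmic growth of the tension of a dipolar domain wall. We borrow conditioning on a few measured sites from Brandão and Harrow [7], and randomized single-site estimators from shadow tomography [8]. Our search for walls plays the role of the multiscale contours of classical long-range magnets [9], and we bound its cost by an argument from adaptive mesh refinement [10].

### Setup.

One molecule sits on each site of an $L\times L$ torus $\Lambda$, with $L$ a power of two. Its synthetic sites $|n\rangle$ form a ring of even length $N\ge6$, or the infinite line ($N=\infty$). With $A_{n,i}=|n\rangle\langle n+1|_i$, the Hamiltonian of Ref. [1] for uniform attractive exchange is

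$$
H=-J\sum_{i,n}(A_{n,i}+A_{n,i}^\dagger)-\sum_{i<j}v_{ij}\sum_n(A_{n,i}A^\dagger_{n,j}+{\rm h.c.}),\qquad v_{ij}=\sum_{z\in\mathbb Z^2}|i-j+Lz|^{-3}.
$$

The energy unit is the exchange amplitude at unit distance, so strong interactions mean small $J>0$.

Let $X_i$ be the vector with components $X^x_{n,i}=A_{n,i}+A_{n,i}^\dagger$ and $X^y_{n,i}=-{\rm i}(A_{n,i}-A_{n,i}^\dagger)$, and let $K_i=\sum_nX^x_{n,i}$. Then

$$
H=-J\sum_iK_i-\tfrac12\sum_{i<j}v_{ij}\,X_i\cdot X_j .\tag{1}
$$

The synthetic translation $\tau:n\mapsto n+1$ is a symmetry of $H$. A bar denotes a spatial average, as in $\bar X_Q=|Q|^{-1}\sum_{i\in Q}X_i$.

The free energy of a state is $F(\rho)={\rm Tr}\,\rho H+T\,{\rm Tr}\,\rho\ln\rho$, and $F_0$ is its infimum. We call $\rho$ *low-lying* if $F(\rho)\le F_0+\sqrt L$. Ground states and Gibbs states are low-lying.

## Results

### Comparison with a two-level system.

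Restrict every molecule to the span of $|h\rangle$ and $(|h-1\rangle+|h+1\rangle)/\sqrt2$. On this subspace, Eq. (1) compresses to

$$
H_{XY}=-\sqrt2J\sum_i\sigma^x_i-\tfrac12\sum_{i<j}v_{ij}\,\vec\sigma_i\cdot\vec\sigma_j,\qquad\vec\sigma=(\sigma^x,\sigma^y).
$$

Restricting to two adjacent sites would give the same exchange but the weaker field $J$. This is why tunneling favors width three.

Let $\Phi$ be the unique, positive ground state of $H_{XY}$, with energy $E_{XY}$ and magnetization $m=\langle\sigma^x_i\rangle_\Phi$. Embedded in the subspace above, it has $\langle X_i\rangle=mu_h$. Here $u_h$ is the unit vector with $x$-components $1/\sqrt2$ on the bonds $(h-1,h)$ and $(h,h+1)$. Thus $u_h\cdot u_{h\pm1}=\frac12$, and all other distinct $u_h$ are orthogonal.

We can also compare an arbitrary state $\rho$ with a spin state. Let $p(\nu)$ be the probability that the parities of the synthetic positions form the pattern $\nu$, and set $\varphi=\sum_\nu\sqrt{p(\nu)}\,|\nu\rangle$. For $Q\subset\Lambda$, define

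$$
x_Q=\langle\bar X_Q\rangle_\rho,\qquad m_Q=\langle\bar\sigma^x_Q\rangle_\varphi,\qquad d_Q=m_Q^2-|x_Q|^2 .
$$

**Lemma 1.**

(i) For $i\ne j$, $\Delta_{ij}:=\langle\vec\sigma_i\cdot\vec\sigma_j\rangle_\varphi-\langle X_i\cdot X_j\rangle_\rho\ge0$.

(ii) We have $d_Q\ge0$, and there is a synthetic site $\lambda(Q)$ with $\langle\bar K_Q\rangle_\rho\le\sqrt2\,u_{\lambda(Q)}\cdot x_Q+7d_Q^{1/4}$.

Part (i) is a version, for arbitrary states, of the relabeling argument of Ref. [2].

*Proof.* (i) The operator $\frac12X_i\cdot X_j$ swaps the two molecules when they occupy adjacent synthetic sites, and vanishes otherwise. Let $p_{\rm a}(\nu)\le p(\nu)$ be the probability of having pattern $\nu$ with $i,j$ adjacent, and let $\nu^{ij}$ be the swapped pattern. The Cauchy–Schwarz inequality gives

$$
\langle X_i\cdot X_j\rangle_\rho\le2\sum_{\nu_i\ne\nu_j}\sqrt{p_{\rm a}(\nu)p_{\rm a}(\nu^{ij})},\qquad
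\langle\vec\sigma_i\cdot\vec\sigma_j\rangle_\varphi=2\sum_{\nu_i\ne\nu_j}\sqrt{p(\nu)p(\nu^{ij})}.\tag{2}
$$

(ii) Fix $i$ and a parity pattern of the other molecules. Let $p_n$ be the probability of this pattern with molecule $i$ at $n$. Let $P_e$ and $P_o$ be the sums of $p_n$ over even and odd $n$. Summing over patterns,

$$
|\langle A_{n,i}\rangle|\le\sum\sqrt{p_np_{n+1}},\qquad m_i=2\sum\sqrt{P_eP_o}.
$$

Discard patterns with $P_eP_o=0$. Multiply the even $p_n$ by $\sqrt{P_o/P_e}$ and the odd ones by its inverse. This preserves $p_np_{n+1}$ and makes both totals equal to $\sqrt{P_eP_o}$.

Now sum over patterns, average over $i\in Q$, and normalize. By Cauchy–Schwarz we obtain weights $q_n\ge0$, with total one on each parity class, such that

$$
|\langle\bar A_{n,Q}\rangle|\le\tfrac12m_Q\sqrt{q_nq_{n+1}}.
$$

The number $\theta=1-\sum_nq_nq_{n+1}$ is the total weight of non-adjacent even–odd pairs. Hence $d_Q\ge m_Q^2\theta\ge0$.

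Suppose $\theta\le\frac12$. Some even $n$ has $q_{n-1}+q_{n+1}\ge1-\theta$, and by symmetry we may assume $q_{n+1}\ge\frac14$. The even weight outside $\{n,n+2\}$ is then at most $4\theta$. Also $q_{n-1}q_{n+2}\le\theta$, because $N\ge6$. So the weight outside some three consecutive sites $\lambda-1,\lambda,\lambda+1$ is at most $5\theta+\sqrt\theta\le6\sqrt\theta$.

By Cauchy–Schwarz, the bonds not contained in this triple satisfy $\sum\sqrt{q_nq_{n+1}}\le7\theta^{1/4}$. This also holds for $\theta>\frac12$, since the full sum is at most 2. These bonds therefore contribute at most $7m_Q\theta^{1/4}\le7d_Q^{1/4}$ to $\langle\bar K_Q\rangle$. The two remaining bonds contribute $\sqrt2\,u_\lambda\cdot x_Q$. ∎

### Many-body membrane phase.

Let $f_n$ be the operator measuring the fraction of molecules on synthetic site $n$. Define the coherence correlator

$$
\mathcal C_q=L^{-4}\sum_{i\ne j}\langle X_i\cdot\tau^qX_j\rangle .
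$$

Let $m_0$ be the spontaneous magnetization of the zero-field dipolar XY ground state. We show in the Supplementary Materials that $m_0>0.4$.

**Theorem.** *For every $\delta>0$ there is $J_0>0$ with the following property. Let $0<J<J_0$, and let $L\ge L_0(\delta,J)$. Let $N\ge6$ be even and $0\le T\le J^{13/12}/\ln N$, or let $N=\infty$ and $T=0$. Then every low-lying state satisfies*

$$
\Big\langle\max_h\,(f_{h-1}+f_h+f_{h+1})\Big\rangle\ge1-\delta,\tag{3}
$$

$$
\big|\mathcal C_q-m_0^2\,u_0\cdot u_q\big|\le\delta\quad\text{for all }q.\tag{4}
$$

*Neither $J_0$ nor $L_0$ depends on $N$.*

Equation (3) says that the whole sample shares one window of three synthetic sites, so the membrane is thin and flat. The Gibbs state is invariant under $\tau$, so the position of the window is chosen spontaneously. In particular, the order parameter $M=\sum_ne^{2\pi{\rm i}n/N}f_n$ of Ref. [3] obeys $\langle|M|\rangle\ge(1-3\delta)/2$.

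Equation (4) gives off-diagonal long-range order, $\mathcal C_0\approx m_0^2$. It also gives $\mathcal C_{\pm1}\approx\mathcal C_0/2$, whereas a membrane two sites wide has $\mathcal C_{\pm1}=0$.

The proof has three steps.

1. We measure a few molecules, and measure more only where the results reveal a domain wall. This marks cells of side $r\approx J^{-13/12}$ along the walls and assigns a membrane position to the rest of the sample.
2. We replace the marked cells by a fresh membrane and translate all other regions to a common position.
3. Each marked cell releases an energy of order $r\ln r$, which exceeds the cost of finding and replacing it. A sample without a common membrane position has at least of order $L/(r\ln L)$ marked cells, so such a sample is improbable in a low-lying state.

The Supplementary Materials give the complete argument.

## Discussion

### Experimental detection.

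Equation (3) involves only populations. The histogram of $f_n$ over repeated shots should have one peak near zero and another at a finite fraction of the molecules. The correlator $\mathcal C_q$ can be measured by applying $\pi/2$ pulses on alternate synthetic bonds before imaging. The ratio $\mathcal C_1/\mathcal C_0$ then distinguishes width three from width two.

### Variations of the setup.

The theorem also covers the open synthetic chain of Ref. [1], when its length is sent to infinity at fixed $L$. A ground state of that chain is a state of the $N=\infty$ model with the same energy, and this energy tends to $F_0$.

We do not estimate $J_0$, and the value implied by the proof is far smaller than the threshold found in simulations. We do not treat weak attraction, repulsive exchange, odd rings, or strings in one real dimension. The argument needs the dipolar tail, so it does not settle the nearest-neighbor model.

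## Summary

We have proved that strong attractive dipolar exchange reduces a square array of molecules with a synthetic dimension to a flat membrane at nonzero tunneling. The membrane is three sites wide, has long-range coherence, and survives at positive temperature for every even ring of at least six sites. This establishes the phase predicted in Ref. [1] and determines its profile at strong interactions.

# Supplementary Materials

## Length scales

We use four nested dyadic grids, made of *tiles* of side $b$, *blocks* of side $s$, *patches* of side $\ell$, and *cells* of side $r$. The sides $s,\ell,r$ are the largest powers of two not exceeding

$$
J^{-3/4},\qquad J^{-25/24},\qquad J^{-13/12},
$$

respectively. Parameters are chosen in this order: $\epsilon$ small, $\eta=\epsilon^4$, $b\ge\eta^{-1/2}$ large, $J$ small, and $L$ large. The symbols $c,C$ denote positive absolute constants, and subscripts show any further dependence.

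Distances are measured in the maximum norm on the torus. At distance $y$, the coupling $v_{ij}$ is comparable to $y^{-3}$ and its gradient is $O(y^{-4})$.

We use the edge-isoperimetric inequality in the following form.

**(Iso)** If the points of an $n\times n$ grid are labeled, and no label has a share above $1-\theta$, where $\theta\le\frac12$, then at least $cn\sqrt\theta$ neighboring pairs have different labels.

## Sampling measurements

To *read* molecule $i$, choose uniformly one of the two pairings of adjacent synthetic sites and a direction $\alpha\in\{x,y\}$. Measure in the basis that diagonalizes $X^\alpha_{n,i}$ on the bonds $n$ of that pairing. The outcome is a bond and a sign, which we record as $\xi_i=\pm4e_{n,\alpha}$, with $e_{n,\alpha}$ the coordinate vector.

Reading all molecules would give a random configuration $\xi$, the *shadow* of $\rho$. It satisfies

$$
\mathbb E\,\xi_i=\langle X_i\rangle,\qquad\mathbb E\,\xi_i\otimes\xi_j=\langle X_i\otimes X_j\rangle\quad(i\ne j).
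$$

On one site, $|\xi_i|^2=16$ and $X_i\cdot X_i=4$.

Consider a protocol that adaptively reads a set $S$ of molecules, reusing the recorded value if a site is requested twice. Let $\omega$ be its record and $\rho_\omega$ the conditional state. Readings of different molecules commute. The protocol therefore has the same law as a classical algorithm that looks up entries of a shadow $\xi$ drawn in advance. Three facts follow.

**(R1)** A shadow $\xi'$ of $\rho_\omega$ can be coupled to $\xi$ so that the two agree outside $S$.

**(R2)** If $T\ln N\le1$ or $T=0$, then $\mathbb EF(\rho_\omega)\le F(\rho)+C\,\mathbb E|S|$.

To see this, fix a term of $H$ and stop the protocol just before it touches the support of that term. The stopped protocol preserves the mean of the term. The full protocol thus changes this mean by at most twice the norm of the term, times the probability that its support meets $S$. Summing over terms gives $C\,\mathbb E|S|$. Each reading also lowers the mean entropy by at most $\ln N$.

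**(R3)** Let ${\rm Var}_D=\langle|\bar X_D-x_D|^2\rangle$. If the protocol reads $k$ independent uniform sites of $D$, then in $\rho_\omega$,

$$
\mathbb E\,{\rm Var}_D\le C/k+C\,\mathbb E|S\cap D|/|D|.
$$

Indeed, the sample mean $y$ is fixed by $\omega$, so $\mathbb E\,{\rm Var}_D\le\mathbb E|\bar\xi'_D-y|^2$. Now use (R1) and $\mathbb E|\bar\xi_D-y|^2\le16/k$.

The same facts hold for spins, which we read by measuring $\sigma^x$ or $\sigma^y$ at random.

Finally, for a union $Q$ of tiles, define its *impurity* relative to position $h$ as

$$
I_h(Q)=\operatorname*{mean}_{\text{tiles }B\subset Q}|\bar\xi_B-mu_h|^2\le25 .
$$

## The dipolar XY model

Let $H_Q(g)$ be the XY Hamiltonian on a dyadic square $Q$ of side $R$, with couplings $|i-j|^{-3}$ and field $g$ along $x$. The couplings leaving $Q$ have total strength $O(R\ln R)$. The ground energy of $H_Q(g)$ is therefore $e(g)R^2+O(R\ln R)$, for a concave and even function $e$. We define $m_0=-e'(0^+)$, so that $e(g)\le e(0)-m_0g$ for $g\ge0$.

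**Lemma 2.** We have $m_0>0.4$. For $b$ large and $J$ small, $|m-m_0|\le C\eta$, and $\langle|\bar{\vec\sigma}_B-me_x|^2\rangle_\Phi\le C\eta$ for every tile $B$. Moreover, every spin state $\chi$ satisfies

$$
\langle H_{XY}\rangle_\chi-E_{XY}\ge cJ\sum_{\text{tiles }B}|B|\big(\langle|\bar{\vec\sigma}_B|^2\rangle_\chi-m_0^2-\eta\big)_++cJ\sum_{\text{patches }Q}|Q|\big(m_0-\eta-\langle\bar\sigma^x_Q\rangle_\chi\big)_+.\tag{S1}
$$

*Proof.* **Tiles.** Choose $g_1>0$ with $e(0)-e(g_1)\le g_1(m_0+\eta/8)$. For a state on a tile $B$, let

$$
z=\langle H_B(0)\rangle/|B|-e(0)+C(\ln b)/b\ge0.
$$

Rotation symmetry and the variational principle for $H_B(g_1)$ give $|\langle\bar{\vec\sigma}_B\rangle|\le m_0+\eta/8+z/g_1$. The left side is at most one, so

$$
|\langle\bar{\vec\sigma}_B\rangle|^2\le m_0^2+\eta/4+2z/g_1.
$$

Apply this after reading $\lceil\sqrt b\rceil$ random spins, and average using (R1)–(R3). For the original state, we obtain

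$$
\langle|\bar{\vec\sigma}_B|^2\rangle\le m_0^2+\eta/4+2z/g_1+C_\eta b^{-1/2}.
$$

Now let $P=-J\sum|B||\bar{\vec\sigma}_B|^2$, summed over any family of tiles, and let $\Psi$ be a ground state of $H_{XY}+P$. Replacing its state on a tile by the ground state of $H_B(0)$ cannot lower its energy. Hence $z\le C(J+(\ln b)/b)$ in $\Psi$, and every tile has

$$
\langle|\bar{\vec\sigma}_B|^2\rangle_\Psi\le m_0^2+\eta.\tag{S2}
$$

**Patches.** Alternatively, let $P$ halve the field on any family of patches, and again let $\Psi$ be a ground state of $H_{XY}+P$. On a patch $Q$ with field $g\ge J/\sqrt2$, the same replacement argument gives

$$
e(0)-g\langle\bar\sigma^x_Q\rangle_\Psi\le e(g)+C(\ln\ell)/\ell.
$$

Since $J\ell/\ln\ell\to\infty$, we get $\langle\bar\sigma_Q^x\rangle_\Psi\ge m_0-\eta$.

For either choice of $P$, the variational principle gives $\langle H_{XY}\rangle_\chi-E_{XY}\ge\langle P\rangle_\Psi-\langle P\rangle_\chi$. Choose the families on which the brackets in Eq. (S1) are positive, and average the two inequalities. This proves Eq. (S1).

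The choice $P=0$ gives $m\ge m_0-\eta$ and $m^2\le\langle|\bar{\vec\sigma}_B|^2\rangle_\Phi\le m_0^2+\eta$. Together with $m_0>0.4$, which we prove next, these imply the claims about $\Phi$.

**Positivity of $m_0$.** We use the infrared method [11]. Take the zero-temperature limit of the zero-field Gibbs state on $\Lambda$. Let $c^\alpha_j=\langle\sigma^\alpha_0\sigma^\alpha_j\rangle$, with Fourier transform $\hat c^\alpha(k)$, and let

$$
\mathcal E(k)=\sum_{j\in\mathbb Z^2\setminus0}|j|^{-3}(1-\cos k\cdot j).
$$

For periodized power-law couplings, the Duhamel two-point function of $\sigma^x$ at $k\ne0$ is at most $2T/\mathcal E(k)$ [12]. The Falk–Bruch inequality [12] then gives, at $T=0$,

$$
\hat c^x(k)\le\sqrt{\mathcal D(k)/\mathcal E(k)},\qquad\mathcal D(k)=\sum_jv_{0j}\,(c^y_j-c^z_j\cos k\cdot j)\ge0,
$$

where $2\mathcal D$ is the double commutator. The sum rule $L^{-2}\sum_k\hat c^x(k)=1$ and Cauchy–Schwarz yield

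$$
\big(1-\langle(\bar\sigma^x_\Lambda)^2\rangle\big)^2\le\Big(\sum_jv_{0j}c^y_j\Big)\,L^{-2}\sum_{k\ne0}\mathcal E(k)^{-1}.
$$

Write $|j|^{-3}$ as a positive mixture of Gaussians. The function $\sum_ne^{-tn^2}\cos nk$ is positive and decreasing on $[0,\pi]$, so $\mathcal E$ increases with $|k_1|$ and with $|k_2|$.

For the first factor, use $c^x_j=c^y_j$ and $c^x_j+c^y_j+c^z_j\le1$. Then

$$
\sum_jv_{0j}c^y_j\le\frac1{2L^2}\sum_k\mathcal E(k)\hat c^z(k)\le\tfrac12\mathcal E(\pi,\pi)=(1-2^{-3/2})\sum_{j\ne0}|j|^{-3}<5.85.
$$

Here we used the classical lattice sum $4\zeta(\frac32)\beta(\frac32)=9.03\ldots$.

For the second factor, Poisson summation gives $\sum_{j_2}|j|^{-3}\ge2/j_1^2$ for $j_1\ne0$. With $\kappa=\max(|k_1|,|k_2|)$, this implies $\mathcal E(k)\ge\mathcal E(\kappa,0)\ge2\pi\kappa-\kappa^2$. As $L\to\infty$, the second factor is therefore at most $2\ln2/\pi^2<0.141$.

The product is below $0.83$, so $\langle|\bar{\vec\sigma}_\Lambda|^2\rangle>0.17$ for large $L$. By convexity the same holds on average for tiles. Equation (S2), which also holds at $J=0$, now gives $m_0^2\ge0.17-\eta$ for every $\eta>0$. ∎

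## Locating domain walls

A dyadic square $Q$ of level $k$ has side $R=2^kr$. Cells have level 0, and $\Lambda$ is the *root*. Let $Q^*$ be the union of the level-$k$ squares touching $Q$, including $Q$ itself. Set

$$
\epsilon_k=\epsilon\Big(2-\frac1{k+1}\Big),\qquad\gamma_k=\frac{\epsilon}{4(k+2)^2}.
$$

Then $\epsilon_k+\gamma_k<\epsilon_{k+1}<2\epsilon$, and for $k\ge1$,

$$
(\epsilon_k-\gamma_k)-(\epsilon_{k-1}+\gamma_{k-1})\ge\frac{\epsilon}{2k(k+1)}.\tag{S3}
$$

### The test.

To test $Q$, we treat each of the at most nine squares $Q'$ forming $Q^*$ as follows. Draw a uniform tile in $Q'$, then read two independent uniform sites $i,j$ in that tile. Repeat this $\lceil\sqrt R\rceil$ times. Since

$$
I_h(Q')=\operatorname*{mean}_B|\bar\xi_B|^2-2mu_h\cdot\bar\xi_{Q'}+m^2,
$$

the sample means of $\xi_i\cdot\xi_j$ and $\xi_i$ estimate $I_h(Q')$ for all $h$ at once.

If for some $h$ all the estimates are at most $\epsilon_k$, we *accept* $Q$ and give it one such $h$ as its *color*. Otherwise we *reject* it.

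The test is *faulty* if some estimate is off by more than $\gamma_k$, and *sound* otherwise. Condition on $\xi$ and on the earlier tests. By Hoeffding's inequality in Hilbert space [13], the probability of a fault is at most $Ce^{-c\gamma_k^2\sqrt R}\le R^{-3}$.

### The search.

We first test the root, and then apply these rules.

- When $Q$ is rejected, *open* all squares forming $Q^*$.
- Whenever a square is opened, also open the parents of all squares of its level that touch it, including its own parent.
- After these openings, test an untested child of an opened square. Stop when none is left. Cells have no children.

A tested square that is never opened is a *leaf*. Every leaf is accepted. Let $\mathcal R$ be the set of rejected cells, and let $O=\bigcup_{Q\in\mathcal R}Q^*$ be the union of the opened cells. The leaves tile $\Lambda\setminus O$. Let $\mathcal A$ be the sum of the areas of the squares whose tests were faulty.

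**Lemma 3.**

(i) A leaf of side $R\ge2r$ is at distance at least $R/2$ from $O$.

(ii) Touching sound leaves have the same color. Sound leaves of different colors are separated by at least half the larger side.

(iii) The search satisfies

$$
\mathbb E|S|\le C\sqrt L+C_\epsilon\sqrt r\,(\mathbb E|\mathcal R|+1),\qquad\mathbb E\mathcal A\le\mathbb E|\mathcal R|+1,
$$

$$
\mathbb E|\mathcal R|\ge c_\epsilon\frac{L}{r\ln L}\,\mathbb P(\text{root rejected})-1 .
$$

*Proof.* (i) Let $Q$ be a leaf of level $k\ge1$. No square of level $k-1$ touching $Q$ is opened, since that would open $Q$. Each such square therefore lies in a leaf that touches $Q$. These leaves cover the $R/2$-neighborhood of $Q$.

(ii) By (i), touching leaves differ by at most one level. Let sound leaves $Q,Q'$ touch, with colors $h,h'$, and let $Q'$ be no larger than $Q$. The test of $Q$ gives $I_h(Q')\le8\epsilon$, and the test of $Q'$ gives $I_{h'}(Q')\le2\epsilon$. Thus $m|u_h-u_{h'}|\le C\sqrt\epsilon$, which forces $h=h'$. The separation claim follows from the covering in (i), and is immediate for two cells.

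(iii) Call a cell *defective* if it is opened or lies in a square with a faulty test. Let $Y\le9|\mathcal R|+\mathcal A/r^2$ be the number of defective cells. Every other cell inherits the color of its leaf.

We claim that for a rejected square $Q$ of level $k$, the set $Q^*$ contains at least $c_\epsilon2^k/(k+1)$ defective cells. This is clear if $k=0$ or if the test of $Q$ was faulty.

Otherwise, for every $h$, one of the squares $Q'$ forming $Q^*$ has $I_h(Q')>\epsilon_k-\gamma_k$. All leaves inside $Q'$ have level below $k$, so the sound ones of color $h$ have $I_h\le\epsilon_{k-1}+\gamma_{k-1}$. By Eq. (S3), color $h$ misses a fraction at least $c\epsilon/k^2$ of $Q^*$. Give each defective cell a label of its own and apply (Iso). By (ii), every disagreeing pair contains a defective cell, and the claim follows.

Consequently, the number $M_k$ of rejected squares of level $k$ is at most $C_\epsilon(k+1)2^{-k}Y$.

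Next we count opened squares, following Ref. [10]. An opened square of level $k$ was opened by the rejection of a square $Q_1$ of level $k_1\le k$, at distance at most $C2^kr$. Unless $Q_1$ is the root, its parent was opened by an earlier rejection of a square $Q_2$. This square has level $k_2\le k_1+1$ and lies within $C2^{k_1}r$ of $Q_1$.

Continue this chain of distinct rejected squares until $\sum_a2^{k_a}$ first reaches $2^k$. This happens at the root at the latest. All squares in the chain have level at most $k$ and lie within $C2^kr$ of the original opened square. A given rejected square lies this close to at most $C$ squares of level $k$. The number $N_k$ of opened squares of level $k$ therefore obeys

$$
N_k\le C2^{-k}\sum_{j\le k}2^jM_j\le C_\epsilon(k+1)^22^{-k}Y .
$$

Below the root, exactly $4N_{k+1}$ squares of level $k$ are tested. There are thus at most $1+C_\epsilon Y$ tests, and $|S|\le C\sqrt L+C_\epsilon\sqrt r\,Y$.

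Each test adds at most $R^2R^{-3}\le1/r$ to $\mathbb E\mathcal A$, so $\mathbb E\mathcal A\le(1+C_\epsilon\mathbb EY)/r$. For small $J$, this implies $\mathbb EY\le10\,\mathbb E|\mathcal R|+1$, and the first two bounds follow. The third follows from the claim applied to the root. ∎

## Removing domain walls

After the search, we read $\lceil\sqrt s\rceil$ random sites in every block within distance $2r$ of $O$. This adds at most $Cr^2s^{-3/2}|\mathcal R|\le Cr|\mathcal R|$ readings. From now on, $S$ and $\omega$ include them. In this section and the next, $\varphi$, $x_Q$, $m_Q$ and $\Delta_{ij}$ refer to $\rho_\omega$.

Take the union of all cells touching $O$, and translate it by a uniformly random offset in $(b\mathbb Z)^2\cap[0,r/2)^2$. Call the result $U$. It contains the $r/2$-neighborhood of $O$, and $|U|\le25r^2|\mathcal R|$. For $j\notin U$, let $h(j)$ be the color of the leaf containing $j$.

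We build a state $\rho'$ as follows. On $U$, we install the restriction of $\Phi$, embedded at position $h=0$. Outside $U$, we keep $\rho_\omega$ and translate each molecule $j$ by $\tau^{-h(j)}$. The entropy falls by at most $|U|\ln N$, which raises $F$ by at most $Cr|\mathcal R|$.

### Energy balance.

Let $\chi$ be the spin state that is the product of $\varphi$ restricted to $U$ and $\Phi$ restricted to $\Lambda\setminus U$. Define

$$
G=\langle H_{XY}\rangle_\chi-E_{XY}+\tfrac12\sum_{i<j\in U}v_{ij}\Delta_{ij}+J\sum_{i\in U}\big(\sqrt2\,m_i-\langle K_i\rangle\big),
$$

$$
{\rm Far}=\tfrac12\sum_{i<j\notin U}v_{ij}\big\langle X_i\cdot X_j-\tau^{-h(i)}X_i\cdot\tau^{-h(j)}X_j\big\rangle .
$$

Split $H$ and $H_{XY}$ into terms inside $U$, outside $U$, and across its boundary. This gives the identity

$$
\langle H\rangle_{\rho'}-\langle H\rangle_{\rho_\omega}=-G+{\rm Far}+\tfrac12\sum_{i\in U,\,j\notin U}v_{ij}\big[\langle X_i\cdot X_j\rangle+\langle\vec\sigma_i\cdot\vec\sigma_j\rangle_\Phi-mm_i-mu_{h(j)}\cdot x_j\big].
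$$

By Lemma 1, $m_i\ge u_{h(j)}\cdot x_i$. The last term is therefore at most

$$
{\rm Cut}=\tfrac12\sum_{i\in U,\,j\notin U}v_{ij}\big[\langle(X_i-mu_{h(j)})\cdot(X_j-mu_{h(j)})\rangle+\langle(\vec\sigma_i-me_x)\cdot(\vec\sigma_j-me_x)\rangle_\Phi\big].
$$

Both Cut and Far are expectations of functions of the shadow $\xi'$ of $\rho_\omega$. Changing one entry of $\xi'$ changes these functions by at most $C$. By (R1), we may evaluate them on the original $\xi$, with a mean error of at most $C\,\mathbb E|S|$. Pairs with a site in a faulty leaf contribute at most $C\mathcal A$ to either function, and we now set them aside.

### Interactions across the cut.

Pairs whose tiles have centers more than $r/4$ apart contribute at most $Cr|\mathcal R|$.

Every other pair lies outside $O$ and within distance $2r$ of it. By Lemma 3, its two sites lie in equal or touching sound leaves, of side at most $4r$, with a common color $h$.

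Two tiles whose centers are a distance $y$ apart are separated by the boundary of $U$ with probability at most $Cy/r$. Replacing $v_{ij}$ by a constant on this pair of tiles changes its contribution by at most $C_by^{-4}$. Averaged over the offset, these errors sum to at most $C_br|\mathcal R|$.

What remains involves only tile averages. Using $2a\cdot a'\le|a|^2+|a'|^2$, it is at most

$$
C\,\frac{\ln r}r\sum_B|B|\Big(|\bar\xi_B-mu_h|^2+\langle|\bar{\vec\sigma}_B-me_x|^2\rangle_\Phi\Big),
$$

where the sum runs over the tiles of these leaves. The leaves have total area at most $Cr^2|\mathcal R|$ and impurity at most $2\epsilon$. With Lemma 2, the offset average obeys

$$
{\rm Cut}\le(C\epsilon\,r\ln r+C_br)|\mathcal R|+C\mathcal A .\tag{S4}
$$

### Interactions between translated regions.

Only leaves of different colors contribute to Far. Leaves that meet $U$ have side at most $4r$. Their sites are at least $r/2$ away from sound leaves of any other color, so they contribute at most $Cr|\mathcal R|$.

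Consider any other two sound leaves $Q,Q'$, with colors $h\ne h'$. By Lemma 3(ii), $v_{ij}$ varies by a bounded factor on $Q\times Q'$, and by a relative amount $Cb/r$ on a pair of tiles. Both impurities are at most $2\epsilon$, and $u_h\cdot u_{h'}\le\frac12$. The contribution of this pair is therefore at most

$$
\tfrac12|Q||Q'|\,\big(\min_{Q\times Q'}v_{ij}\big)\big(-m^2/2+C\sqrt\epsilon+Cb/r\big)<0.
$$

Hence

$$
{\rm Far}\le Cr|\mathcal R|+C\mathcal A .\tag{S5}
$$

## Energy of a domain wall

**Lemma 4.** There is an absolute constant $c>0$ such that, with $\Gamma=c\sqrt\epsilon\,r\ln r$,

$$
G\ge\Gamma\,\#\Big\{Q\in\mathcal R:\min_h\langle I_h(Q^*)\rangle\ge\frac\epsilon{20}\Big\}-Cr|\mathcal R|-\frac Cs\sum_{\text{blocks }D\subset U}|D|\,{\rm Var}_D .
$$

Here $\langle I_h\rangle$ is the mean over the shadow of $\rho_\omega$.

*Proof.* A *domino* of scale $R$ is the union of two dyadic squares of side $R$ that share an edge. Consider the family of all blocks in $U$ and all dominoes in $O$ with $\ell\le R\le r$. Write $R_P$ for the scale of a member $P$, with $R_P=s$ for a block.

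For every pair of sites, $\sum_{P\ni i,j}R_P^{-3}\le Cv_{ij}$. Also, since $\vec\sigma_i\cdot\vec\sigma_i=2$ and $X_i\cdot X_i=4$,

$$
\sum_{i\ne j\in P}\Delta_{ij}\ge|P|^2\big(\langle|\bar{\vec\sigma}_P|^2\rangle_\varphi-\langle|\bar X_P|^2\rangle\big)\ge|P|^2(d_P-{\rm Var}_P).
$$

Since $\Delta_{ij}\ge0$, the exchange term of $G$ is at least $c\sum_PR_P(d_P-{\rm Var}_P)$. By convexity, ${\rm Var}_P$ is at most the mean variance of the blocks in $P$. Summing over scales produces the variance term in the lemma.

On a block $D$, Lemma 1(ii) bounds the tunneling term of $G$ from below by

$$
\sqrt2J|D|\,(m_D-u_{\lambda(D)}\cdot x_D)-7J|D|\,d_D^{1/4}.
$$

We absorb the negative part into the exchange term of the same block, using

$$
c\,s\,d_D-7Js^2d_D^{1/4}\ge-Cs^2J(Js)^{1/3}\ge-Cs^2/r.
$$

These errors sum to at most $Cr|\mathcal R|$. The at most $Crs|\mathcal R|$ sites of $U$ outside complete blocks contribute at least $-2J$ each, which is again $O(r|\mathcal R|)$ in total.

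For a site $i\in O$ in tile $B$, block $D$ and patch $Q$, define

$$
w(i)=\big(\langle|\bar{\vec\sigma}_B|^2\rangle_\varphi-m_0^2-\eta\big)_++(m_0-\eta-m_Q)_++(m_D-u_{\lambda(D)}\cdot x_D)\ge0 .
$$

Now apply Eq. (S1) to $\chi$. Each site lies in at most nine of the sets $Q^*$. Up to the stated errors, we thus have $G\ge c\sum_{Q\in\mathcal R}\mathcal G(Q^*)$, where

$$
\mathcal G(Z)=J\sum_{i\in Z}w(i)+\sum_{\text{dominoes }P\subset Z}R_Pd_P .
$$

It remains to show that $\mathcal G(Z)\ge c\sqrt\epsilon\,r\ln r$ whenever $Z=Q^*$ has $\min_h\langle I_h(Z)\rangle\ge\epsilon/20$. We may assume $J\sum_Zw\le r\ln r$, since otherwise we are done.

**Regular regions.** Call a union $P$ of patches *regular* if the mean of $w$ on it is at most $\eta$. The set $Z$ is regular, because $Jr/\ln r\to\infty$.

On a regular set, the mean of $m_D^2$ over blocks is at most $m_0^2+2\eta$, and $m_P\ge m_0-2\eta$. The mean of $(m_D-m_0)^2$ is therefore at most $6\eta$. Since $|x_D|\le m_D$, the mean of $|x_D-m_Du_{\lambda(D)}|^2$ is at most $2\eta$. Writing $\bar u_P$ for the mean of $u_{\lambda(D)}$ over the blocks of $P$, we get

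$$
|m_P-m_0|+|x_P-m_0\bar u_P|\le C\sqrt\eta .
$$

For any union $P$ of blocks, let $1-\mu_P$ be the share of the most frequent label $\lambda(D)$ in $P$. Since $|u_h-u_{h'}|^2\ge1$ for $h\ne h'$, we have $1-|\bar u_P|^2\ge\mu_P/2$. Every regular $P$ therefore satisfies

$$
d_P\ge m_0^2\mu_P/2-C\sqrt\eta.\tag{S6}
$$

Lemma 1(i) gives $\langle|\bar\xi_B|^2\rangle\le\langle|\bar{\vec\sigma}_B|^2\rangle_\varphi+16/b^2$. Hence

$$
\langle I_h(Z)\rangle\le2m_0^2(1-u_h\cdot\bar u_Z)+C\sqrt\eta.
$$

Taking $h$ to be the most frequent label shows that $\mu_Z\ge\theta:=\epsilon/50$.

**One scale.** Fix a dyadic $R$ with $\ell\le R\le\sqrt\epsilon\,r$, and let $n=3r/R$. The number of irregular dominoes of this scale in $Z$ is at most $Cr\ln r/(J\eta R^2)$. This is $o(n)$ as $J\to0$, because $J\ell/\ln r\to\infty$. There are two cases.

*Case 1: the mean of $\mu$ over the $n^2$ squares of side $R$ is at least $\theta/2$.* A domino has at least half the $\mu$ of either of its squares. Equation (S6) then gives $\sum_Pd_P\ge c\epsilon n^2\ge c\sqrt\epsilon\,n$.

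*Case 2: this mean is below $\theta/2$.* Give each square its most frequent label. No label covers a share of the squares above $1-\theta/2$, since that would imply $\mu_Z<\theta$. By (Iso), at least $c\sqrt\epsilon\,n$ dominoes have differently labeled halves. Each of them has $\mu_P\ge\frac14$, so each regular one has $d_P\ge c$.

In both cases, the scale $R$ contributes at least $c\sqrt\epsilon\,r$ to $\mathcal G(Z)$. Since $r/\ell$ is comparable to $r^{1/26}$, there are at least $c\ln r$ such scales. ∎

## Long-range order

For $Q\in\mathcal R$, define

$$
\iota_Q=\min\Big\{1,\frac{10}\epsilon\min_hI_h(Q^*)\Big\}.
$$

If $\langle\iota_Q\rangle\ge\frac12$, then $Q$ is counted in Lemma 4. The count is thus at least $\sum_Q(2\langle\iota_Q\rangle-1)$.

Changing one entry of the shadow changes $\Gamma\sum_Q\iota_Q$ by at most $C\Gamma/(\epsilon r^2)\le1$. We may therefore again pass from $\xi'$ to $\xi$. On $\xi$, every sound rejection has $\iota_Q=1$, because $(\epsilon_0-\gamma_0)/9>\epsilon/10$. Faulty rejections cost at most $C\mathcal A$ in total.

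By (R3), the variance term in Lemma 4 has mean at most $Cr\,\mathbb E|\mathcal R|+C\,\mathbb E|S|$. Combining (R2), Lemmas 3 and 4, and Eqs. (S4) and (S5), we find

$$
F_0\le\mathbb EF(\rho')\le F(\rho)+C\sqrt L-\big(\Gamma-C\epsilon\,r\ln r-C_{b,\epsilon}\,r\big)\mathbb E|\mathcal R| .
$$

The constants $c$ in $\Gamma$ and $C$ here are absolute. For small $\epsilon$, and then small $J$, the bracket is at least $\Gamma/2$. Lemma 3(iii) now shows that every state $\rho$ satisfies

$$
F(\rho)-F_0\ge c_\epsilon\frac L{\ln L}\,\mathbb P(\text{root rejected})-C\sqrt L .\tag{S7}
$$

For a low-lying state, the root test is therefore sound and accepting with probability $1-o(1)$ as $L\to\infty$, uniformly in $N$. On this event, its color $h$ obeys

$$
|\bar\xi_\Lambda-mu_h|^2\le I_h(\Lambda)\le2\epsilon.
$$

Since $\mathcal C_q=\mathbb E\,\bar\xi_\Lambda\cdot\tau^q\bar\xi_\Lambda+O(L^{-2})$, we obtain $|\mathcal C_q-m_0^2u_0\cdot u_q|\le C\sqrt\epsilon$. This proves Eq. (4).

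## Populations

We finally prove Eq. (3) for a low-lying state $\rho$. Here $\varphi$, $p$ and $\Delta_{ij}$ refer to $\rho$ itself.

Let $H^0$ be $H_{XY}$ without its field, with ground energy $E^0$. We have $F_0\le E_{XY}\le E^0$. The tunneling and entropy terms of $F$ are $O(JL^2)$. Therefore

$$
\big(\langle H^0\rangle_\varphi-E^0\big)+\tfrac12\sum_{i<j}v_{ij}\Delta_{ij}\le CJL^2,\tag{S8}
$$

and both terms on the left are nonnegative.

### Pairs of opposite parity are adjacent.

Call two molecules *mismatched* if their synthetic positions have opposite parity but are not adjacent. Let $z_{ij}(\nu)=\sqrt{p(\nu^{ij})/p(\nu)}$. Equation (2) and the bound $\sqrt{1-y}\le1-y/2$ imply

$$
\Delta_{ij}\ge\big\langle z_{ij}\,\mathbf 1[i,j\text{ mismatched}]\big\rangle.\tag{S9}
$$

We now show that $z_{ij}$ is rarely small. Fix two positions within a tile, and let $\mathcal M$ be the set of corresponding pairs, one in each tile. Obtain a distribution $p'$ from $p$ by swapping each pair of $\mathcal M$ independently with probability $J$.

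The second expression in Eq. (2) is monotone, concave, and homogeneous of degree one in $p$. It is invariant under swaps of other sites. For every pair of sites, its value at $p'$ is thus at least $(1-J)^2$ times its value at $p$.

For a pair in $\mathcal M$ we can say more. Write $\tilde p(\nu)=p(\nu^{ij})$. The swap of this pair replaces each summand $\sqrt{p\tilde p}$ by

$$
\sqrt{p\tilde p+J(1-J)(p-\tilde p)^2},
$$

and the other swaps cannot lower the sum. Where $z_{ij}\le\sqrt J/4$, the summand increases by at least $\sqrt J\,p/4$.

The state with amplitudes $\sqrt{p'}$ has energy at least $E^0$. By Eq. (S8),

$$
\operatorname*{mean}_{(i,j)\in\mathcal M}\mathbb P\big(\nu_i\ne\nu_j,\ z_{ij}\le\sqrt J/4\big)\le C_b\sqrt J .
$$

Equations (S8) and (S9) bound the remaining mismatch probability by $C_bJ/\sqrt J$. The mean fraction of mismatched pairs within a tile is therefore at most $C_b\sqrt J$.

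### All tiles share one window.

Perform only the root test, and let $h$ be its color, chosen arbitrarily after a rejection. This test reads $O(\sqrt L)$ sites chosen independently of the state, so it changes mean populations and pair fractions by $o(1)$. By Eq. (S7) and (R1),

$$
\mathbb E\operatorname*{mean}_B\langle|\bar X_B-mu_h|^2\rangle_{\rho_\omega}\le3\epsilon.\tag{S10}
$$

Fix $n\in\{h-1,h,h+1\}$. Let $\Pi$ project onto configurations in which tile $B$ has a fraction below $\epsilon$ of its molecules at $n$. Let $W$ be the $x$-component of $\bar X_B$ on a bond of this triple that ends at $n$.

The operator $W$ has one part that moves a molecule into $n$ and one that moves a molecule out. The Schur test applied to each part gives $\|W\Pi\|\le2\sqrt{\epsilon+b^{-2}}$. From $(m/\sqrt2)\Pi=\Pi W-\Pi(W-m/\sqrt2)$, we obtain

$$
\langle\Pi\rangle\le C\epsilon+C\langle|\bar X_B-mu_h|^2\rangle.
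$$

By Eq. (S10), a random tile has a fraction at least $\epsilon$ on each of the three sites, except with probability $C\epsilon$.

Because $N\ge6$, a molecule outside the window is mismatched with all molecules on at least one of these three sites. In such a tile, the fraction outside the window is thus at most $1/\epsilon$ times the fraction of mismatched pairs. The mean fraction outside the window, over the whole sample, is at most

$$
C\epsilon+C_b\sqrt J/\epsilon+o(1).
$$

Choosing $\epsilon$ small, then $J$ small, and then $L$ large makes this less than $\delta$. This proves Eq. (3) and completes the proof of the theorem. ∎
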